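\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{properties}[theorem]{Properties}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\form}[1]{\langle #1\rangle}

\begin{document}

\title[Free groups of rational rotations]{Free groups of rational rotations without fixed points on spheres}
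\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge 3$ and let $\SO(n,\Q)$ be the group of rotations of $\R^n$ with rational matrices. We show that for every positive rational $q$ it contains a free group of rank two that is locally commutative on the real sphere and acts freely on the rational sphere of radius $\sqrt q$. If $n$ is even and $n\ne 6,10,14$, then it contains a free group of rank two that acts freely on the whole real sphere. This solves one problem of Sat\^o completely, and another in all dimensions but three.
\end{abstract}
\maketitle

\section{Introduction}

Free groups of rotations with few fixed points are the source of the Hausdorff--Banach--Tarski paradox and of its refinements; a survey may be found in \cite{TW}.

An action of a group is called {\sl free} if all stabilizers are trivial, and {\sl locally commutative} if all stabilizers are abelian. Let $F$ be the free group on two generators $g_1,g_2$. Dekker \cite{De} constructed free actions of $F$ by rotations on the sphere $S^{n-1}\subset\R^n$ for $n$ divisible by $4$, and locally commutative actions for all $n\ge3$, $n\neq5$. Deligne and Sullivan \cite{DS} found free actions for all even $n\ge 4$, and Borel \cite{Bo} treated the case $n=5$; see also \cite{BGGT}. These constructions use either generic rotations or rotations defined over a proper extension of $\Q$.

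The study of the same questions over $\Q$ began with a problem of Mycielski on the rational unit sphere in $\Q^3$, solved by Sat\^o \cite{Sa1}. We write $(v,v')$ for the standard scalar product, and for a positive rational $q$ we put
$$S_q=\{v\in\Q^n \mid (v,v)=q\}.$$
The following problems were raised by Sat\^o (see \cite{Sa3}, \cite{Sa4}).

\smallskip
{\bf Problem A.} Let $n\ge4$ be even. Does $\SO(n,\Q)$ contain a free subgroup of rank two whose nontrivial elements have no eigenvectors in $\Q^n$?

\smallskip
{\bf Problem B.} Let $n\ge 3$ be odd and let $q$ be a positive rational number. Does $\SO(n,\Q)$ contain a free subgroup of rank two whose nontrivial elements have no eigenvectors in $S_q$, and in which any two elements with a common eigenvector in $\Q^n$ commute?

\smallskip
Sat\^o's results \cite{Sa1}, \cite{Sa2}, \cite{Sa3} give a positive answer to Problem A for $n\equiv0\pmod 4$ and to Problem B for $n\equiv 3\pmod 4$. As far as we know, no other case of either problem has been settled.

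We consider the following properties of a homomorphism $\rho:F\to\SO(n,\Q)$.

\begin{properties}\label{properties}\hfill
\begin{description}
\item[a] if $w\ne1$, then $\rho(w)$ has no eigenvector in $\R^n$;
\item[b$_q$] if $w\ne1$, then $\rho(w)$ has no eigenvector in $S_q$;
\item[c] if $\rho(w)$ and $\rho(w')$ have a common eigenvector in $\R^n$, then $ww'=w'w$.
\end{description}
\end{properties}

Property {\bf a} implies the other two, as well as the injectivity of $\rho$. Our first theorem solves Problem B. It holds for even $n$ too, and for any finite set of radii.

\begin{theorem}\label{B}
Let $n\ge3$ and let $\Sigma$ be a finite set of positive rational numbers. Then there is an injective homomorphism $\rho:F\to\SO(n,\Q)$ that has Property {\bf c} and has Property {\bf b}$_q$ for every $q\in\Sigma$.
\end{theorem}

The second theorem solves Problem A with three exceptions.

\begin{theorem}\label{A}
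Let $n\ge4$ be even, $n\ne6,10,14$. Then there is a homomorphism $\rho:F\to\SO(n,\Q)$ with Property {\bf a}.
\end{theorem}

We do not settle Problem A for $n=6,10,14$.

Theorem \ref{A} is proved in Section \ref{division}. The idea of excluding fixed points by placing the group inside a division algebra is due to Deligne and Sullivan \cite{DS}. In order to descend to $\Q$ we use the regular representation of an algebra whose trace form is a sum of $18$ squares.

Theorem \ref{B} is proved in Section \ref{spheres}. It rests on a version of Tits' ping-pong argument over a local field \cite{Ti} that locates the fixed vectors of all words at once. This version is stated in Section \ref{statements} and proved in Section \ref{proofs}. Excluding a rational radius by a quadratic obstruction at one prime is the method used by Sat\^o for $n=3$ \cite{Sa1}, \cite{Sa3}. Here the obstruction is an open condition on the generators, so that several primes can be used together. The last section discusses the three remaining dimensions.

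The following remark is used throughout.

\begin{remark}\label{reduction}
It suffices to verify Properties \ref{properties} with ``eigenvector'' replaced by ``nonzero fixed vector with rational coordinates''. Indeed, a real eigenvector of $\rho(w)$ is fixed by $\rho(w^2)$. In a free group, $w\ne1$ implies $w^2\ne1$, and two elements commute as soon as their squares do. Finally, rational matrices that have a common nonzero fixed vector in $\R^n$ have one in $\Q^n$.
\end{remark}

\section{Division algebras and free actions}\label{division}

By the theorem of Tits \cite[Theorem 1]{Ti}, a subgroup of $\GL(m,\C)$ either has a solvable subgroup of finite index or contains a copy of $F$. In a dense subgroup of a connected Lie group, every subgroup of finite index is dense as well, and the closure of a solvable group is solvable. Hence every dense subgroup of $\SU(2)$ or of $\UU(3)$ contains a copy of $F$.

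\begin{example}[cf. \cite{Sa2}]\label{four}
The Hamilton quaternions of norm $1$ with rational coordinates form a dense subgroup of $\SU(2)$. Left multiplication embeds this group in $\SO(4,\Q)$. If $u\ne1$, then the quaternion $u-1$ is invertible, so $u$ fixes no nonzero vector. Thus there is a homomorphism
$$\rho_4:F\to\SO(4,\Q)$$
with Property {\bf a}.
\end{example}

We now construct a similar example in dimension $18$. Put
$$\theta=2\cos\frac{2\pi}{7},\qquad K=\Q(i),\qquad L=K(\theta).$$
The minimal polynomial of $\theta$ is
$$f(T)=T^3+T^2-2T-1.$$
The extension $L/K$ is cyclic of degree $3$. Let $\sigma$ be a generator of its Galois group and $\Tr:L\to K$ its trace. Since $L/\Q$ is abelian, $\sigma$ commutes with complex conjugation. For $\lambda\in L$ put $[\lambda]=\diag(\lambda,\sigma\lambda,\sigma^2\lambda)$, and let
$$a=\frac{2+i}{2-i},\qquad Z=\begin{pmatrix}0&1&0\\0&0&1\\a&0&0\end{pmatrix}.$$
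Then $Z[\lambda]=[\sigma\lambda]Z$ and $Z^3=a$. Hence
$$D=[L]\oplus Z[L]\oplus Z^2[L]\subset\Mat_3(\C)$$
is the cyclic algebra $(L/K,\sigma,a)$. We write $x^*$ for the conjugate transpose of a matrix $x$. As $|a|=1$, we have $Z^*=Z^{-1}$. Also $[\lambda]^*=[\bar\lambda]$, so $D^*=D$.

\begin{lemma}\label{isdivision}
$D$ is a division algebra.
\end{lemma}

\begin{proof}
A cyclic algebra $(L/K,\sigma,a)$ of prime degree is a division algebra if and only if $a$ is not a norm from $L$ \cite[\S15.1]{Pi}. The prime $\mathfrak p=(2+i)$ of $K$ has residue field $\mathbb F_5$. The values of $f$ at $0,1,2,3,4$ are congruent to $4,4,2,4,1$ modulo $5$. So $f$ is irreducible over $\mathbb F_5$, and $\mathfrak p$ is inert in $L$. Therefore the $\mathfrak p$-adic valuation of every norm is divisible by $3$. The valuation of $a$ is $1$.
\end{proof}

\begin{lemma}\label{basis}
Let $e=(\theta^2-2\theta)/7$. The nine matrices
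$$b_{jl}=Z^j[\sigma^le],\qquad 0\le j,l\le2,$$
form a $K$-basis of $D$ that is orthonormal for the hermitian form $h(x,y)=\tr(xy^*)$.
\end{lemma}

\begin{proof}
Newton's formulas give
$$\Tr\theta=-1,\quad \Tr\theta^2=5,\quad\Tr\theta^3=-4,\quad\Tr\theta^4=13.$$
Hence
$$\Tr e=\frac{5+2}{7}=1,\qquad \Tr e^2=\frac{13+16+20}{49}=1.$$
Since $(\Tr e)^2=\Tr e^2+2\Tr(e\cdot\sigma e)$, we get $\Tr(e\cdot\sigma e)=0$. Thus $\Tr(\sigma^le\cdot\sigma^{l'}e)=\delta_{ll'}$. The conjugates of $e$ are real, and $Z^{j-j'}$ has zero diagonal if $0<|j-j'|\le2$. It follows that
$$h(b_{jl},b_{j'l'})=\tr\bigl(Z^{j-j'}[\sigma^le\cdot\sigma^{l'}e]\bigr)=\delta_{jj'}\delta_{ll'}.$$
In particular, the $b_{jl}$ are linearly independent. As $\dim_KD=9$, they form a basis.
\end{proof}

\begin{proposition}\label{eighteen}
There is a homomorphism $\rho_{18}:F\to\SO(18,\Q)$ with Property {\bf a}.
\end{proposition}

\begin{proof}
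Let $G=D\cap\UU(3)$. This is a group, because $D^*=D$. It acts on $D$ by left multiplication, which is $K$-linear and preserves $h$. By Lemma \ref{basis}, the elements $b_{jl},\ ib_{jl}$ form a $\Q$-basis of $D$ that is orthonormal for the real part of $h$. The determinant over $\Q$ of an invertible $K$-linear map is positive. So we obtain a homomorphism $G\to\SO(18,\Q)$. If $u\in G$ and $u\ne1$, then $u-1$ is invertible by Lemma \ref{isdivision}, and $u$ fixes no nonzero vector.

It remains to find a copy of $F$ in $G$. By Lemma \ref{basis} the $b_{jl}$ are also a $\C$-basis of $\Mat_3(\C)$, so $D$ is dense in $\Mat_3(\C)$. Hence the elements $y=x-x^*$, $x\in D$, are dense in the space of skew-hermitian matrices. Their Cayley transforms $(1-y)(1+y)^{-1}$ belong to $G$ and are dense in $\UU(3)$. The theorem of Tits completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
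Property {\bf a} is preserved under orthogonal direct sums. If $n=4m$, take $\rho_4^{\oplus m}$. Otherwise $n=18+4m$ with $m\ge0$, and we take $\rho_{18}\oplus\rho_4^{\oplus m}$.
\end{proof}

\section{Ping-pong for fixed vectors: Statements}\label{statements}

In this section and the next, $p$ is any prime, $k=\Q_p$, and $V=k^n$ carries the standard scalar product. We identify a homomorphism $\rho:F\to\SO(n,k)$ with the point $(\rho(g_1),\rho(g_2))$ of $\SO(n,k)^2$. Unless stated otherwise, topological terms refer to the $p$-adic topology. Let
$$X=\{g_1,g_1^{-1},g_2,g_2^{-1}\}$$
be the set of letters. We write $\HH$ for the hyperbolic plane and $\form{c_1,\dots,c_m}$ for a diagonal quadratic form.

\begin{definition}
Two totally isotropic subspaces of $V$ are {\sl opposite} if the scalar product is a perfect pairing between them. A {\sl frame} is a family $(E_s)_{s\in X}$ of four nonzero totally isotropic subspaces that are pairwise opposite.

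An {\sl invariant cone} is a closed subset of $V\setminus\{0\}$ that is stable under $k^*$ and under $\SO(n,k)$.
\end{definition}

\begin{proposition}\label{pingpong}
Let $(E_s)$ be a frame, $C$ an invariant cone, and $j\in\{2,3\}$. Assume that no vector of $C$ is orthogonal to $j$ members of the frame. Then there is a nonempty open set $U\subset\SO(n,k)^2$ such that for every $\rho\in U$:
\begin{enumerate}
\item $\rho$ is injective;
\item if $j=2$, then the action of $F$ on $C$ is free;
\item if $j=3$, then the action of $F$ on $C$ is locally commutative.
\end{enumerate}
\end{proposition}

The frames that we need are supplied by the following lemma.

\begin{lemma}\label{frames}
Assume that $V\cong\HH^r\perp M$, where $r\in\{1,2\}$ and $M\ne0$. Then $V$ has a frame in which the orthogonal complement of the sum of any two members is isometric to $M$. If $\dim M\le r$, then the frame may be chosen so that any three of its members span $V$.
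\end{lemma}

The proof of Proposition \ref{pingpong} uses an elementary property of subgroups of $F$. For a subgroup $\Gamma\subset F$, let $\Lambda(\Gamma)\subset X$ be the set of last letters of the nonempty reduced words in $\Gamma$.

\begin{lemma}\label{letters}
If $\Gamma$ is nontrivial, then it has a conjugate $\Gamma'$ with $|\Lambda(\Gamma')|\ge2$. If $\Gamma$ is not abelian, then it has a conjugate $\Gamma'$ with $|\Lambda(\Gamma')|\ge3$.
\end{lemma}

\section{Ping-pong for fixed vectors: Proofs}\label{proofs}

\begin{proof}[Proof of Lemma \ref{letters}]
If $\Gamma\ne1$, then some conjugate of $\Gamma$ contains a cyclically reduced word $w\ne1$. The last letters of $w$ and $w^{-1}$ are different.

Assume that $\Gamma$ is not abelian. Consider its Schreier graph: the vertices are the cosets $\Gamma g$, and an oriented edge labelled $s\in X$ leads from $\Gamma g$ to $\Gamma gs$. The labels of the closed paths at $\Gamma g$ without backtracking are exactly the reduced words in $g^{-1}\Gamma g$.

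The closed paths given by two noncommuting elements of $\Gamma$ cover a finite connected subgraph with nonabelian fundamental group. Removing vertices of valence one in succession, we obtain a subgraph $Y$ with the same fundamental group in which every valence is at least two. As $Y$ is not a circle, it has a vertex $y=\Gamma g$ of valence at least three.

Take any oriented edge of $Y$ leaving $y$. Continue it in $Y$ without backtracking until, for the first time, a vertex is visited again. From there return to $y$ along the initial part of the path. The result is a closed path at $y$ without backtracking that begins with the given edge. Different oriented edges leaving $y$ have different labels. So $g^{-1}\Gamma g$ contains three reduced words with different first letters, and their inverses have different last letters.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pingpong}]
We use the norm $\|v\|=\max|v_l|_p$ on $V$ and the corresponding operator norm.

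{\bf Step 1.} We define $U$. For $s\in X$ put $M_s=(E_s+E_{s^{-1}})^\perp$. Then
$$V=E_s\oplus M_s\oplus E_{s^{-1}}.$$
Let $\pi_s$ be the projection onto the first summand. Its kernel is $E_{s^{-1}}^\perp$. There is a number $0<\varepsilon<1$ with the following two properties.
\begin{itemize}
\item[(i)] If $s'\ne s^{-1}$ and $u\in E_s$, then $\|\pi_{s'}u\|\ge\varepsilon\|u\|$.
\item[(ii)] If $v\in C$, then $\|\pi_sv\|<\varepsilon\|v\|$ holds for at most $j-1$ letters $s$.
\end{itemize}
Indeed, in (i) the subspaces $E_s$ and $E_{(s')^{-1}}$ are opposite, so $\pi_{s'}$ is injective on $E_s$. For (ii), let $J\subset X$ have $j$ elements. By assumption, the continuous function $\max_{s\in J}\|\pi_sv\|$ does not vanish on the compact set $\{v\in C\mid\|v\|=1\}$, and so it has a positive lower bound there.

Put $N=\max_s\|\pi_s\|\ge1$. For $t=p^m$, let $h_s$ act on $E_s$, $M_s$, $E_{s^{-1}}$ as multiplication by $t^{-1}$, $1$, $t$ respectively. Then $h_s\in\SO(n,k)$ and $h_{s^{-1}}=h_s^{-1}$. Moreover, $th_s\to\pi_s$ as $m\to\infty$. Fix $m$ so large that $|t|_p<\varepsilon$ and the open set
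$$U=\bigl\{\rho \ \bigm|\ \|t\rho(s)-\pi_s\|<\varepsilon^2/N\ \text{ for all }s\in X\bigr\}$$
contains the point $(h_{g_1},h_{g_2})$.

{\bf Step 2.} Let $\rho\in U$, and put
$$\Omega_s=\{v\in V\setminus\{0\}\mid\|\pi_sv\|\ge\varepsilon\|v\|\}.$$
We claim that for $v\in\Omega_s$ and $s'\ne s^{-1}$,
\begin{equation}\label{step}
\|\rho(s)v\|>\|v\|\quad\text{and}\quad\rho(s)v\in\Omega_{s'}.
\end{equation}
Write $t\rho(s)v=u+u'$ with $u=\pi_sv\in E_s$. Then
$$\|u'\|<\frac{\varepsilon^2}{N}\|v\|\le\frac{\varepsilon}{N}\|u\|<\|u\|.$$
The norm is ultrametric, so $\|u+u'\|=\|u\|$ and
$$\|\rho(s)v\|=|t|_p^{-1}\|u\|\ge|t|_p^{-1}\varepsilon\|v\|>\|v\|.$$
By (i) we also have $\|\pi_{s'}u'\|<\varepsilon\|u\|\le\|\pi_{s'}u\|$. Hence
$$\|\pi_{s'}(u+u')\|=\|\pi_{s'}u\|\ge\varepsilon\|u+u'\|,$$
which proves \eqref{step}.

{\bf Step 3.} Let $w$ be a nonempty reduced word with last letter $s$. Applying \eqref{step} to the letters of $w$ from right to left, we get $\|\rho(w)v\|>\|v\|$ for every $v\in\Omega_s$. Thus $\rho(w)$ has no fixed vector in $\Omega_s$. Since $\Omega_s$ contains $E_s\setminus\{0\}$, the homomorphism $\rho$ is injective.

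Now let $\Gamma\subset F$ be the stabilizer of a vector $v\in C$. We have just shown that $v\notin\Omega_s$ for all $s\in\Lambda(\Gamma)$. By (ii), $|\Lambda(\Gamma)|\le j-1$. The cone $C$ is invariant, so every conjugate of $\Gamma$ is again the stabilizer of a vector of $C$ and satisfies the same inequality. By Lemma \ref{letters}, the group $\Gamma$ is trivial if $j=2$ and abelian if $j=3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{frames}]
Write $V=k^r\oplus k^r\oplus M$, with the scalar product
$$\bigl((x,y,z),(x',y',z')\bigr)=x^Ty'+y^Tx'+(z,z').$$
Let $P$ be the vector space of pairs $(A,S)$, where $A:k^r\to M$ is linear and $S$ is a skew-symmetric $r\times r$ matrix. Define a symmetric matrix $B_A$ by $x^TB_Ax'=(Ax,Ax')$, and put
$$E(A,S)=\bigl\{(x,\ Sx-\tfrac12B_Ax,\ Ax)\ \bigm|\ x\in k^r\bigr\}.$$
This subspace has dimension $r$. It is totally isotropic, because
$$(S-\tfrac12B_A)+(S-\tfrac12B_A)^T+B_A=0.$$

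The condition that two such subspaces be opposite is Zariski open in $P^2$. It is nonempty: the pairing of $E(0,0)$ with $E(A,S)$ has matrix $S-\frac12B_A$, which is invertible if $r=2$, $A=0$, $S\ne0$, and also if $r=1$ and $A(1)$ is not isotropic.

The condition that three such subspaces span $V$ is Zariski open in $P^3$. It is nonempty if $r=2$ and $\dim M\le2$: take $E(0,0)$, $E(0,S)$ and $E(A,0)$ with $S\ne0$ and $A$ surjective. If $r=\dim M=1$, then any three pairwise opposite isotropic lines span $V$. Indeed, the Gram matrix of their generators has zero diagonal and nonzero entries $\alpha,\beta,\gamma$ above it, so its determinant is $2\alpha\beta\gamma\ne0$.

Since $k$ is infinite, finitely many nonempty Zariski open subsets of $P^4$ have a common point. This gives a frame, and for $\dim M\le r$ one in which any three members span $V$. The sum of two members is isometric to $\HH^r$. By Witt's cancellation theorem, its orthogonal complement is isometric to $M$.
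\end{proof}

\section{Rational spheres}\label{spheres}

Let $I_n=\form{1,\dots,1}$ be the standard form in $n$ variables. We recall that $I_3\cong\HH\perp\form{-1}$ and $I_4\cong\HH^2$ over $\Q_p$ for odd $p$, and that $I_4$ is anisotropic over $\Q_2$ \cite[Ch. IV]{Se}. In $\Q_2$ the number $-7$ is a square, so $-1=-7+4+1+1$ is the norm of a quaternion. Multiplication by this quaternion shows that $I_4\cong\form{-1,-1,-1,-1}$. Hence over $\Q_2$
\begin{equation}\label{dyadic}
I_5\cong\HH\perp\form{-1,-1,-1},\qquad I_6\cong\HH^2\perp\form{-1,-1}.
\end{equation}

\begin{lemma}\label{prime}
Let $n\in\{3,5,6\}$ and let $q$ be a positive rational number. Then there is a prime $p$ such that over $\Q_p$
$$I_n\cong\HH^r\perp M,\qquad r\in\{1,2\},\quad M\ne0,$$
and the form $M\perp\form{-q}$ is anisotropic.
\end{lemma}

\begin{proof}
We use the standard fact that a rational number which is not a square remains a non-square in $\Q_p$ for infinitely many $p$.

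{\bf Case 1.} $n=3$. Take an odd $p$ such that $-q$ is not a square in $\Q_p$. Then $M=\form{-1}$, and $\form{-1,-q}$ is anisotropic.

{\bf Case 2.} $n=5$. If $q$ is not a rational square, take an odd $p$ such that $q$ is not a square in $\Q_p$. Then $M=\form{1}$, and $\form{1,-q}$ is anisotropic. If $q$ is a square, take $p=2$. By \eqref{dyadic}, we have $M\perp\form{-q}\cong\form{-1,-1,-1,-1}$, which is anisotropic.

{\bf Case 3.} $n=6$. Assume first that $q$ has odd valuation at some prime $p\equiv3\pmod4$. For this prime $M=\form{1,1}$. This form is anisotropic and its nonzero values have even valuation, so $\form{1,1,-q}$ is anisotropic. If there is no such prime, then $q$ is a sum of two rational squares, whence $\form{1,1}\cong\form{q,q}$. Take $p=2$. By \eqref{dyadic}, we have $M\perp\form{-q}\cong\form{-q,-q,-q}$, which is anisotropic.
\end{proof}

We also need weak approximation for $\SO(n)$: for every finite set $\Pi$ of primes, $\SO(n,\Q)$ is dense in $\prod_{p\in\Pi}\SO(n,\Q_p)$. This is a consequence of the Cayley parametrization; see \cite[\S7.1]{PR}.

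\begin{proof}[Proof of Theorem \ref{B}]
{\bf Step 1.} Let $n\in\{3,5,6\}$. For each $q\in\Sigma$ choose a prime $p(q)$ as in Lemma \ref{prime}, and let $\Pi$ be the set of the chosen primes.

Fix $p\in\Pi$ and put $\Sigma_p=\{q\in\Sigma\mid p(q)=p\}$. The space $M$ in Lemma \ref{prime} is the anisotropic part of $I_n$ over $\Q_p$, so it is the same for all $q\in\Sigma_p$. The set of squares, zero included, is closed in $\Q_p$. Therefore
$$C_p=\bigl\{v\in\Q_p^n\setminus\{0\}\ \bigm|\ (v,v)=qc^2\text{ for some }q\in\Sigma_p,\ c\in\Q_p\bigr\}$$
is an invariant cone. It contains $S_q$ for all $q\in\Sigma_p$.

Take a frame as in Lemma \ref{frames}. If a vector $v\in C_p$ with $(v,v)=qc^2$ were orthogonal to two of its members, then $v$ would lie in a subspace isometric to $M$. The vector with components $v$ and $c$ would then be a nonzero isotropic vector of $M\perp\form{-q}$, which is impossible. So Proposition \ref{pingpong} applies with $j=2$. It gives a nonempty open set $U_p\subset\SO(n,\Q_p)^2$ of homomorphisms for which $F$ acts freely on $C_p$.

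Next take an odd prime $\ell\notin\Pi$. Over $\Q_\ell$ we have
$$I_3\cong\HH\perp\form{-1},\qquad I_5\cong\HH^2\perp\form{1},\qquad I_6\cong\HH^2\perp\form{1,1}.$$
In each case Lemma \ref{frames} provides a frame in which any three members span $\Q_\ell^n$. We apply Proposition \ref{pingpong} with $j=3$ and $C=\Q_\ell^n\setminus\{0\}$. It gives a nonempty open set $U_\ell\subset\SO(n,\Q_\ell)^2$ of injective homomorphisms for which the action of $F$ on $\Q_\ell^n\setminus\{0\}$ is locally commutative.

By weak approximation, there is a point $\rho_n\in\SO(n,\Q)^2$ that lies in $U_\ell$ and in all $U_p$, $p\in\Pi$. The homomorphism $\rho_n$ is injective. The corresponding action is free on $S_q$ for every $q\in\Sigma$ and locally commutative on $\Q^n\setminus\{0\}$. By Remark \ref{reduction}, $\rho_n$ has the required properties.

{\bf Step 2.} An arbitrary $n\ge3$ can be written as $n=n_0+4m$ with $n_0\in\{3,4,5,6\}$ and $m\ge0$. Put
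$$\rho=\rho_{n_0}\oplus\rho_4^{\oplus m},$$
where $\rho_4$ is the homomorphism of Example \ref{four}. Then $\rho$ is injective. Since $\rho_4$ has Property {\bf a}, every real eigenvector of $\rho(w)$, $w\ne1$, lies in the first summand. Hence $\rho$ inherits Properties {\bf b}$_q$ and {\bf c} from $\rho_{n_0}$.
\end{proof}

As in \cite{Sa1}, a free action on a rational sphere gives a paradox with four pieces that does not depend on the axiom of choice.

\begin{corollary}
Let $n\ge3$ and let $q$ be a positive rational number. There are rotations $\gamma_1,\gamma_2\in\SO(n,\Q)$ and a partition $S_q=A_1\sqcup A_2\sqcup A_3\sqcup A_4$ such that
$$S_q=A_1\sqcup\gamma_1A_2=A_3\sqcup\gamma_2A_4.$$
\end{corollary}

\begin{proof}
Let $W(s)$ be the set of reduced words beginning with $s$, and let $R=\{g_1^{-m}\mid m\ge0\}$. The sets
$$W_1=W(g_1)\cup R,\quad W_2=W(g_1^{-1})\setminus R,\quad W_3=W(g_2),\quad W_4=W(g_2^{-1})$$
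partition $F$, and $F=W_1\sqcup g_1W_2=W_3\sqcup g_2W_4$. Take $\rho$ with Property {\bf b}$_q$. Enumerate $\Q^n$, and let $T$ consist of the first point of each orbit in $S_q$. Put $A_l=\rho(W_l)T$, $\gamma_1=\rho(g_1)$ and $\gamma_2=\rho(g_2)$.
\end{proof}

\section{The dimensions $6$, $10$ and $14$}\label{remaining}

In these dimensions Theorem \ref{B} gives a free group of rational rotations with cyclic stabilizers and with no fixed vectors of finitely many prescribed lengths. We do not know whether all fixed vectors can be excluded. By Example \ref{four}, a positive answer for $n=6$ would imply one for $n=10$ and $n=14$. The next statement shows that the method of Section \ref{division} cannot give it.

\begin{proposition}
Assume that $\rho:F\to\SO(n,\Q)$ has Property {\bf a} and that the $\Q$-algebra spanned by $\rho(F)$ is a product of division algebras. Then $n$ is even and $n\ne2,6,10,14$.
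\end{proposition}

\begin{proof}
The space $\Q^n$ is a direct sum of simple modules over this algebra, and each of them is isomorphic to one of its factors $D'$. We have $\dim_\Q D'=m^2d$, where $d$ is the degree of the center of $D'$ over $\Q$ and $m$ is the degree of $D'$ over its center. By Property {\bf a}, the group $F$ acts faithfully on each summand. So $D'$ is not commutative and $m\ge2$. A real matrix of odd size has a real eigenvector, so $m^2d$ is even. Hence either $m$ is even and $m^2d$ is divisible by $4$, or $m\ge3$ is odd, $d$ is even, and $m^2d\ge18$. None of the numbers $2,6,10,14$ is a sum of such dimensions.
\end{proof}

\end{document}
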